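\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of the Elizalde--Pak theorem on refined restricted permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elizalde and Pak proved that fixed points, excedances, and $n$ minus the length
of a longest increasing subsequence have the same joint distribution on
$321$-avoiding permutations of $[n]$ as fixed points, excedances, and rank have
on $132$-avoiding ones. We give a short, self-contained bijective proof. The
hard half of the theorem is reduced to one inequality about increasing
subsequences, followed by a count.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n(\pi)$ be the set of permutations of $[n]=\{1,\dots,n\}$ with no
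subsequence in the same relative order as $\pi$. For a permutation $\sigma$ of
$[n]$, let $\fp(\sigma)$ be the number of $i$ with $\sigma(i)=i$, let
$\exc(\sigma)$ be the number of $i$ with $\sigma(i)>i$, and let $\ell(\sigma)$
be the length of a longest increasing subsequence. The \emph{rank}
$\rk(\sigma)$ is the largest $m\ge0$ such that $\sigma(i)>m$ for all $i\le m$.

\begin{theorem}[Elizalde and Pak \cite{EP}]\label{main}
There is a bijection $\sigma\mapsto\tau$ from $S_n(321)$ to $S_n(132)$ such that
\[
\fp(\tau)=\fp(\sigma),\qquad \exc(\tau)=\exc(\sigma),\qquad
\rk(\tau)=n-\ell(\sigma).
\]
Hence, for all $i,j,k$, the number of permutations in $S_n(321)$ with
$(\fp,\exc,\ell)=(i,j,k)$ equals the number in $S_n(132)$ with
$(\fp,\exc,\rk)=(i,j,n-k)$.
\end{theorem}

\subsection*{Previous proofs}
The equidistribution of $\fp$ is due to Robertson, Saracino and
Zeilberger~\cite{RSZ}, and that of $(\fp,\exc)$ to Elizalde~\cite{E}. Elizalde
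and Deutsch~\cite{ED} gave a simple proof for these two statistics by reading
Dyck paths in zigzag order.

For all three statistics, Elizalde and Pak~\cite{EP} compose bijections of
Knuth~\cite{K3} and Krattenthaler~\cite{Kr} to Dyck paths. The difficulty is on
the $321$-avoiding side. There they use the Robinson--Schensted--Knuth
correspondence (RSK), its symmetry theorem, and Schensted's theorem. They
remove the fixed points by induction, run an algorithm matching excedances to
antiexcedances, and treat the unmatched entries by a four-case analysis.

Bloom and Saracino proved that a bijection of Robertson preserves $\fp$ and
$\exc$~\cite{BS1}. They then simplified their proof by means of templates built
from recursively chosen ``$L$-corners''~\cite{BS2}. Saracino~\cite{S}
identified these corners, up to symmetry, with the second rows of the RSK
tableaux. This shows that the two bijections agree up to symmetry, and together
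with Schensted's theorem it gives a second route to Theorem~\ref{main}.
Rakotomamonjy~\cite{R} used a variant of the matching algorithm to reformulate
the Elizalde--Pak bijection, and showed that it also preserves crossings.

\subsection*{What is new}
The theorem and the bijection are those of~\cite{EP}. What is new is the proof
on the $321$-avoiding side, in Section~\ref{s321}. One inequality
(Lemma~\ref{key}) gives upper bounds for the numbers of points below, above and
on the diagonal. These bounds add up to $n$, so all three are exact. The same
count shows that the map is injective and gives its inverse.

The proof uses no tableaux, matching algorithm or templates, and it relies on no
outside result, not even the equality $|S_n(321)|=|S_n(132)|$.
Section~\ref{s132} is the easy half of~\cite{EP}, proved in full in the language
of Knuth's stack~\cite{K1}.

\section{Pairs of ballot paths}

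A \emph{ballot path} is a sequence $f(0)=0,f(1),\dots,f(n)$ of nonnegative
integers with $f(i)-f(i-1)=\pm1$. Step $i$ is \emph{up} or \emph{down} according
to this sign, and $D(f)\subseteq[n]$ is the set of down-steps. Let $B_n$ be the
set of pairs $(f,g)$ of ballot paths with $f(n)=g(n)$. Following $f$ forwards
and then $g$ backwards identifies $B_n$ with the set of \emph{Dyck paths}, the
ballot paths with $2n$ steps that end at height $0$.

Given $(f,g)\in B_n$, put $h=f(n)$ and $r=|D(f)|=|D(g)|$, so that $n=2r+h$. For
$1\le k\le h$ let
\[
a_k=\min\{i: f(j)\ge k\text{ for all }j\ge i\},\qquad
b_k=\min\{i: g(j)\ge k\text{ for all }j\ge i\}.
\]
Thus $a_k$ and $b_k$ are the last steps at which $f$ and $g$ go up to height
$k$. The \emph{type} of $(f,g)$ is the triple
\[
\bigl(\,\#\{k:a_k=b_k\},\ \ r+\#\{k:a_k<b_k\},\ \ r\,\bigr).
\]
Theorem~\ref{main} follows by composing the bijections of
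Propositions~\ref{p321} and~\ref{p132}.

\section{Permutations avoiding 321}\label{s321}

Let $\sigma\in S_n(321)$. We start from a standard fact:
\begin{equation}\label{later}
\text{if $\sigma(i)\le i$, then every later entry is larger than $\sigma(i)$.}
\end{equation}
Indeed, if a later entry were smaller, then at most $\sigma(i)-2$ of the $i-1$
earlier entries would be smaller. Some earlier entry would then be larger,
giving a $321$.

View $\sigma$ as the set of points $(i,\sigma(i))$, and call an increasing
subsequence a \emph{chain}. By \eqref{later}, the points on or below the
diagonal form a chain. So do those on or above it, since $\sigma^{-1}$ also
avoids $321$. Hence every set $S$ of points of $\sigma$ satisfies
\[
\delta(S):=2\ell(S)-|S|\ge0,
\]
where $\ell(S)$ is the size of a longest chain in $S$. Adding a point to $S$
changes $\delta$ by $\pm1$. Therefore
\[
f(j)=\delta(\text{the $j$ leftmost points}),\qquad
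g(j)=\delta(\text{the $j$ lowest points})
\]
defines a pair $(f,g)\in B_n$. It has $h=2\ell(\sigma)-n$, that is,
$r=n-\ell(\sigma)$. Replacing $\sigma$ by $\sigma^{-1}$ exchanges $f$ and $g$.

\begin{lemma}\label{key}
If $\sigma(i)\le i$ and step $i$ of $f$ goes up to height $k$, then $k\le h$,
$a_k=i$ and $b_k\le\sigma(i)$.
\end{lemma}

\begin{proof}
Let $C$ be a longest chain among the $i$ leftmost points, so that $2|C|=i+k$.
Since step $i$ is up, $C$ ends at $(i,\sigma(i))$. Let $S$ be any set of points
containing $C$, and let $T$ be the part of $S$ strictly to the right of position
$i$. By \eqref{later}, every chain in $T$ extends $C$. Also
$2\ell(T)\ge|T|\ge|S|-i$. So
\[
\delta(S)\ \ge\ 2|C|+2\ell(T)-|S|\ \ge\ (i+k)+(|S|-i)-|S|\ =\ k.
\]
In particular, $f(j)\ge k$ for all $j\ge i$, and $g(j)\ge k$ for all
$j\ge\sigma(i)$. As $f(i-1)=k-1$, the lemma follows.
\end{proof}

\begin{prop}\label{p321}
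The map $\sigma\mapsto(f,g)$ is a bijection from $S_n(321)$ to $B_n$, and the
type of $(f,g)$ is $(\fp(\sigma),\exc(\sigma),n-\ell(\sigma))$.
\end{prop}

\begin{proof}
\emph{Statistics.} We claim that
\begin{align*}
X:=\{i:\sigma(i)<i\}\ &\subseteq\ D(f)\sqcup\{a_k:a_k>b_k\},\\
Y:=\{\sigma(i):\sigma(i)>i\}\ &\subseteq\ D(g)\sqcup\{b_k:a_k<b_k\},\\
Z:=\{i:\sigma(i)=i\}\ &\subseteq\ \{a_k:a_k=b_k\}.
\end{align*}
The first inclusion follows from Lemma~\ref{key}, and the second is the first
for $\sigma^{-1}$. For the third, let $\sigma(i)=i$. By \eqref{later}, the
earlier entries are $1,\dots,i-1$ in some order. So step $i$ goes up in both $f$
and $g$, to the same height $k$. The lemma for $\sigma$ and for $\sigma^{-1}$
gives $a_k=b_k=i$.

The sizes of the left sides add up to $n$, and the sizes of the right sides add
up to $2r+h=n$. \emph{So all three inclusions are equalities.} Since
$|Z|=\fp(\sigma)$ and $|Y|=\exc(\sigma)$, the type is as stated.

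\emph{Injectivity.} By these equalities, $(f,g)$ determines $X$, $Y$ and $Z$.
The points below the diagonal have positions $X$ and values
$[n]\setminus(Y\cup Z)$. The points above it have positions
$[n]\setminus(X\cup Z)$ and values $Y$. Both sets are chains, so $\sigma$ is
determined.

\emph{Surjectivity.} It remains to see that $|S_n(321)|\ge|B_n|$, for which we
recall the usual encoding by running maxima (cf.~\cite{Kr}). Given a Dyck path,
let $m_i$ be the number of up-steps before its $i$th down-step, so that
$i\le m_i\le n$, and put $m_0=0$. For $i=1,\dots,n$, let $\pi(i)=m_i$ if
$m_i>m_{i-1}$. Otherwise let $\pi(i)$ be the least unused positive integer,
which is at most $i$. Inductively, $\pi(1),\dots,\pi(i)$ are distinct with
maximum $m_i$, so $\pi$ is a permutation that determines the path. The entries
of each of the two kinds increase, so $\pi$ avoids $321$.
\end{proof}

\section{Permutations avoiding 132}\label{s132}

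Read the Dyck path of $(f,g)\in B_n$ as instructions for a stack. At each
up-step, push the next of the numbers $n,n-1,\dots,1$. At each down-step, pop
the top number and output it. Let $\tau(j)$ be the $j$th output. The height of
the path is the size of the stack, and the stack always decreases from bottom
to top.

\begin{prop}\label{p132}
The map $(f,g)\mapsto\tau$ is a bijection from $B_n$ to $S_n(132)$, and the type
of $(f,g)$ is $(\fp(\tau),\exc(\tau),\rk(\tau))$.
\end{prop}

\begin{proof}
\emph{Bijectivity.} Suppose that $x<y<z$ and that $x$ is output before $y$ and
$z$. At that moment $y$ lies above $z$ in the stack, so $y$ is output before
$z$. Thus $\tau$ avoids $132$.

Conversely, there is at most one way to output a given permutation: for each
entry $z$ in turn, push until $z$ is in the stack, and then pop. This fails only
if $z$ lies under some $y<z$. In that case $y$ was pushed on the way to an
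earlier entry $x<y$, and $x,z,y$ is a $132$.

\emph{Rank.} Let $1\le m\le n$. The first pop after $m$ is pushed outputs a
number at most $m$, and all earlier outputs exceed $m$. So
$\tau(1),\dots,\tau(m)$ all exceed $m$ if and only if at most $n-m$ pushes
precede the $m$th pop. This says that the $m$th pop is among the first $n$
steps, that is, $m\le r$. Hence $\rk(\tau)=r$.

\emph{Fixed points and excedances.} Suppose that $\tau(j)$ is pushed at step $p$
and popped at step $q$. The first $p$ steps include $n+1-\tau(j)$ pushes, and
the first $q-1$ steps include $j-1$ pops. The stack has the same size at these
two times, so $2(n+1-\tau(j))-p=(q-1)-2(j-1)$. Equivalently,
\[
2\bigl(\tau(j)-j\bigr)=2n+1-p-q.
\]
Thus the $r$ entries with $q\le n$ have $\tau(j)>j$, and the entries with $p>n$
have $\tau(j)<j$. The remaining entries are the $h$ numbers in the stack after
step $n$. The $k$th of these from the bottom has $p=a_k$ and $q=2n+1-b_k$, so it
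satisfies $2(\tau(j)-j)=b_k-a_k$. Hence $\fp(\tau)=\#\{k:a_k=b_k\}$ and
$\exc(\tau)=r+\#\{k:a_k<b_k\}$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Remarks}

\subsection*{An example}
For $\sigma=23514687$ we get
\[
f=(0,1,2,3,2,1,2,3,2),\qquad g=(0,1,0,1,2,1,2,3,2).
\]
Here $r=3$, $(a_1,a_2)=(1,6)$ and $(b_1,b_2)=(3,6)$, so the type is $(1,4,3)$.
The three equalities read $X=D(f)=\{4,5,8\}$,
$Y=D(g)\sqcup\{b_1\}=\{2,3,5,8\}$ and $Z=\{a_2\}=\{6\}$. The Dyck path is
$uuudduud\,uddudd ud$, and the stack outputs $\tau=67435281$. This has one fixed
point, four excedances and rank $3=8-\ell(\sigma)$.

\subsection*{Involutions}
Pair each push with its pop, which pairs the steps like parentheses. Then
$\tau(j)=v$ exactly when the $j$th down-step from the left is paired with the
$v$th up-step from the right. Inverting $\sigma$ exchanges $f$ and $g$, which
reflects the Dyck path and therefore inverts $\tau$. So Theorem~\ref{main} also
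holds with both classes restricted to involutions, as shown in~\cite{EP}.

\subsection*{Relation to RSK}
By Schensted's theorem and the symmetry of RSK, $D(f)$ and $D(g)$ are the second
rows of the recording and insertion tableaux of $\sigma$. So our Dyck path is
the mirror image of the one in~\cite{EP}. The pairing rule above is also the
mirror image of theirs, so the composite bijection is the same. The quantity
$2\ell(S)-|S|$ appears too in the work of Bloom and Elizalde on rook
placements~\cite[\S3.2]{BE}, where bijectivity is deduced from Fomin's growth
diagrams. None of these facts is used in the proof.

\begin{thebibliography}{99}

\bibitem{BE} J. Bloom and S. Elizalde, Pattern avoidance in matchings and
partitions, arXiv:1211.3442.

\bibitem{BS1} J. Bloom and D. Saracino, On bijections for pattern-avoiding
permutations, \emph{J. Combin. Theory Ser. A} 116 (2009), 1271--1284.

\bibitem{BS2} J. Bloom and D. Saracino, Another look at bijections for
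pattern-avoiding permutations, \emph{Adv. in Appl. Math.} 45 (2010), 395--409.

\bibitem{E} S. Elizalde, Fixed points and excedances in restricted permutations,
\emph{Electron. J. Combin.} 18(2) (2012), P29; arXiv:math/0212221.

\bibitem{ED} S. Elizalde and E. Deutsch, A simple and unusual bijection for Dyck
paths and its consequences, \emph{Ann. Comb.} 7 (2003), 281--297;
arXiv:math/0306125.

\bibitem{EP} S. Elizalde and I. Pak, Bijections for refined restricted
permutations, \emph{J. Combin. Theory Ser. A} 105 (2004), 207--219;
arXiv:math/0212328.

\bibitem{K1} D. E. Knuth, \emph{The Art of Computer Programming}, Vol.~1,
Addison-Wesley, 1968, \S2.2.1.

\bibitem{K3} D. E. Knuth, \emph{The Art of Computer Programming}, Vol.~3,
Addison-Wesley, 1973, \S5.1.4.

\bibitem{Kr} C. Krattenthaler, Permutations with restricted patterns and Dyck
paths, \emph{Adv. in Appl. Math.} 27 (2001), 510--530.

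\bibitem{R} P. M. Rakotomamonjy, Restricted permutations refined by number of
crossings and nestings, arXiv:1808.03764.

\bibitem{RSZ} A. Robertson, D. Saracino and D. Zeilberger, Refined restricted
permutations, \emph{Ann. Comb.} 6 (2002), 427--444.

\bibitem{S} D. Saracino, On two bijections from $S_n(321)$ to $S_n(132)$,
arXiv:1008.4557.

\end{thebibliography}

\end{document}
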